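\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[A lower bound for covering points with $k$ lines]{A superexponential lower bound for covering points with $k$ lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Line Cover problem asks whether $n$ given points in the plane lie on a union of $k$ lines. Langerman and Morin solved it in time $k^{2k}n^{O(1)}$, and Afshani, Berglin, van Duijn, and Nielsen reduced this to $(Ck/\log k)^k n^{O(1)}$. We prove that, under the randomized Exponential Time Hypothesis, it cannot be solved in time $2^{o(k\log\log k)}n^{O(1)}$. In particular, there is no constant $c$ for which it can be solved in time $c^k n^{O(1)}$.
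\end{abstract}
\maketitle

\section{Introduction}

A family of lines covers a set $P\subset\mathbb{Q}^2$ if each point of $P$ lies on one of the lines. In the Line Cover problem we are given a finite set $P$ and an integer $k$, and must decide whether $k$ lines can cover $P$. The notation $O^*(\cdot)$ suppresses factors polynomial in the length of the input.

The Exponential Time Hypothesis (ETH) \cite{ipz} asserts that, for some $c>0$, no algorithm decides $3$-SAT on $N$ variables in time $O^*(2^{cN})$. The randomized ETH (see \cite{dell}) asserts the same for randomized algorithms with bounded error.

In 1982, Megiddo and Tamir \cite{mt} showed that Line Cover is NP-hard. In 2005, Langerman and Morin \cite{lm} gave an algorithm with running time $O^*(k^{2k})$. Faster algorithms were found by Grantson and Levcopoulos \cite{gl} and by Wang, Li, and Chen \cite{wlc}, and in 2016 Afshani, Berglin, van Duijn, and Nielsen \cite{abdn} reached
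\[
O^*\big((Ck/\log k)^k\big).
\]
In the other direction, a reduction from Vertex Cover due to Kratsch, Philip, and Ray \cite{kpr} excludes time $O^*(2^{o(k)})$ under ETH. To our knowledge this is the best previous lower bound, and it has remained open whether time $O^*(c^k)$ is possible for some constant $c$.

We answer this question in the negative under the randomized ETH. The proof is a composition of two reductions, which meet at an independent set problem. For a large integer $N$, put
\[
b:=\Big\lfloor \frac{\log\log N}{200}\Big\rfloor,\qquad D:=3^b,\qquad K:=\lceil N/b\rceil,\qquad q:=q_1q_2,
\]
where $q_1,q_2$ are distinct primes between $N^{0.01}$ and $2N^{0.01}$. Consider a graph $G$ whose vertices are divided into disjoint \emph{blocks}, each a clique of size at most $D$, and \emph{leaves}, each having a single neighbour, which lies in a block. Every block has a label in $\ZZ_q$, which is inherited by its vertices and their leaves. We call $G$ \emph{balanced} if
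\begin{enumerate}[label=(G\arabic*)]
\item every vertex in a block has degree exactly $D^2$,
\item each label is carried by at most $7K/q$ blocks,
\item adjacent vertices have labels congruent modulo $q_1$ or modulo $q_2$, and
\item for all $a,a'\in\ZZ_q$, at most $7D^3K\gcd(a-a',q)/q^2$ edges have endpoints labelled $a$ and $a'$.
\end{enumerate}
A \emph{solution} of $G$ is an independent set consisting of one vertex from each block. The first reduction is combinatorial.

\begin{lemma}\label{lemma:graph}
There is a randomized polynomial-time algorithm that takes an $N$-vertex graph $G_0$ of maximum degree at most $4$, reports failure with probability $o(1)$, and otherwise returns a balanced graph that has a solution if and only if $G_0$ is $3$-colourable.
\end{lemma}

The second reduction is geometric. Its essential feature is that the number of lines is $O(K)$, although $G$ may have far more than $K$ vertices.

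\begin{lemma}\label{lemma:points}
There is a randomized algorithm with running time $2^{o(N)}$ that takes a balanced graph $G$ and returns a line $\ell_u$ for each $u\in V(G)$, together with a list of triples $(P,k,F)$. In each triple, $P\subset\mathbb{Q}^2$ has bit length $N^{O(1)}$, $k\le 8K$, and $F\subseteq V(G)$. If $G$ has a solution, then with probability $1-o(1)$ the list contains a triple such that
\begin{enumerate}[label=(\roman*)]
\item $P$ can be covered by $k$ lines, and
\item for every cover $\cL$ of $P$ by at most $k$ lines, $F\cup\{u:\ell_u\in\cL\}$ is a solution of $G$.
\end{enumerate}
\end{lemma}

Composing the two gives the lower bound.

\begin{theorem}\label{theorem:main}
If the randomized ETH holds, then no deterministic or bounded-error randomized algorithm solves Line Cover in time
\[
O^*\big(2^{o(k\log\log k)}\big).
\]
\end{theorem}

\begin{proof}
By the sparsification lemma \cite{ipz} and the linear-size reductions of Garey, Johnson, and Stockmeyer \cite{gjs}, the hypothesis implies that no randomized algorithm decides $3$-colourability of $N$-vertex graphs of maximum degree at most $4$ in time $2^{o(N)}$.

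Suppose that Line Cover has an algorithm as in the statement. By repetition we may make its error probability negligible. We can also find a cover when one exists, with polynomial overhead: try each line through two of the points, and ask whether the points off that line can be covered by $k-1$ lines.

Given $G_0$, apply Lemma~\ref{lemma:graph} and then Lemma~\ref{lemma:points}. For each triple $(P,k,F)$, look for a cover $\cL$ of $P$ by at most $k$ lines, and accept if $F\cup\{u:\ell_u\in\cL\}$ is a solution. This procedure accepts only $3$-colourable graphs, and accepts each of them with probability $1-o(1)$. Since $k\le 8K=O(N/\log\log N)$, it takes time $2^{o(N)}$, a contradiction.
\end{proof}

Under the hypothesis, the optimal exponent therefore lies between $k\log\log k$ and $k\log k$ in order of magnitude. We do not determine it.

Section~\ref{section:preliminaries} contains notation and a result on matchings in hypergraphs. Section~\ref{section:graph} proves Lemma~\ref{lemma:graph}, and Section~\ref{section:points}, which contains most of the work, proves Lemma~\ref{lemma:points}.

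\section{Preliminaries}\label{section:preliminaries}

Logarithms are natural, $[j]$ denotes $\{1,\dots,j\}$, and $x_+:=\max\{x,0\}$. We assume throughout that $N$ is sufficiently large.

A hypergraph is linear if two distinct edges share at most one vertex. For a nonnegative weighting $\omega$ of the edges, let $|\omega|$ be the total weight, and call $\omega(v):=\sum_{f\ni v}\omega(f)$ the load of the vertex $v$. The weighting is a fractional matching if all loads are at most $1$. By treating the vertices one at a time, any weighting can be decreased to a fractional matching of total weight at least
\begin{equation}\label{eq:trim}
|\omega|-\sum_v(\omega(v)-1)_+ .
\end{equation}

The following lemma is a version of the Frankl--R\"odl--Pippenger theorem, in the fractional form due to Kahn \cite{kahn}. We need an explicit dependence on the uniformity, of the kind obtained for regular hypergraphs in \cite{abkv}, so we include a proof by R\"odl's nibble method \cite{rodl}.

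\begin{lemma}\label{lemma:nibble}
Let $r$ be sufficiently large. If a linear $r$-uniform hypergraph has a fractional matching $\omega$ with all weights at most $e^{-2r^2}$, then it has a matching of size at least $(1-2/r)|\omega|$.
\end{lemma}

\begin{proof}
Let $\varphi(\delta)$ be the largest number in $[0,1]$ such that every linear $r$-uniform hypergraph with a fractional matching $\omega$ whose weights are at most $\delta$ has a matching of size at least $\varphi(\delta)|\omega|$. Put $\gamma:=r^{-2}$. We show that
\begin{equation}\label{eq:recursion}
\varphi(\delta)\ge\gamma(1-1/r)+(1-\gamma)\varphi(e^{1/r}\delta)\qquad\text{for }\delta\le e^{-r^2}.
\end{equation}
Applying this $r^3$ times gives $\varphi(e^{-2r^2})\ge(1-1/r)(1-e^{-r})\ge 1-2/r$.

Put independent Poisson numbers of marks on the edges and vertices, with mean $\gamma\omega(f)$ on an edge $f$ and mean $\gamma(1-\omega(v))$ on a vertex $v$. The edges that have exactly one mark and meet no other marked edge form a matching $M$, and
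\[
\EE|M|\ge\gamma e^{-\gamma r}|\omega|\ge\gamma(1-1/r)|\omega|.
\]
A vertex survives if there is no mark on it or on an edge containing it. All vertices of a set $S$ survive with probability
\[
\exp\Big(-\gamma|S|+\gamma\sum_f(|f\cap S|-1)_+\,\omega(f)\Big).
\]
By linearity the sum is at most $\binom{|S|}{2}\delta$. So for $|S|\le 2r$ this probability lies between $e^{-\gamma|S|}$ and $(1+3\delta)e^{-\gamma|S|}$.

Let $\omega'(f):=e^{\gamma(r-1)}\omega(f)$ if all vertices of $f$ survive, and $\omega'(f):=0$ otherwise. Then $\EE|\omega'|\ge e^{-\gamma}|\omega|$. Fix $v$, write $m:=\omega(v)$, and condition on the survival of $v$. Two edges through $v$ have no other common vertex, so
\[
\EE\,\omega'(v)\ge m\qquad\text{and}\qquad \EE\,\omega'(v)^2\le(1+3\delta)(m^2+e^{1/r}\delta m).
\]
Hence $\EE(\omega'(v)-m)^2\le5\delta m$. This implies $\EE(\omega'(v)-1)_+\le4\sqrt\delta\,m$: use the Cauchy--Schwarz inequality if $m\ge1/2$, and $(x-1)_+\le(x-m)^2$ if $m<1/2$.

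By \eqref{eq:trim}, the surviving vertices therefore carry a fractional matching with weights at most $e^{1/r}\delta$ and expected total weight at least $(e^{-\gamma}-4r\sqrt\delta)|\omega|\ge(1-\gamma)|\omega|$. Adding to $M$ a largest matching on the surviving vertices proves \eqref{eq:recursion}.
\end{proof}

\section{Proof of Lemma \ref{lemma:graph}}\label{section:graph}

We route each constraint in two steps between random labels, in the spirit of Valiant and Brebner \cite{vb}, and then group the variables, as in the reductions of Traxler \cite{traxler} and of Cygan et al.\ \cite{cygan}.

Orient $G_0$ arbitrarily. Introduce a variable with three possible values for every vertex and every edge of $G_0$. For an edge $f=(v,v')$, require the variable $f$ to equal the variable $v$ and to differ from the variable $v'$. These constraints can be satisfied if and only if $G_0$ is $3$-colourable. There are at most $3N$ variables, each in at most four constraints.

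Give the vertex variables independent uniform labels in $\ZZ_q$. Give $f=(v,v')$ the label that agrees with that of $v$ modulo $q_1$ and with that of $v'$ modulo $q_2$. Every label is uniformly distributed. The two labels in an equality constraint are uniform among the $q^2/q_1$ ordered pairs congruent modulo $q_1$, and the same holds for inequality constraints with $q_2$. There are at most $2N$ constraints of either sort. With probability $1-o(1)$, therefore,
\begin{itemize}
\item each label is carried by at most $6N/q$ variables, and
\item for all $a\ne a'$, at most $8N\gcd(a-a',q)/q^2$ constraints join the labels $a$ and $a'$.
\end{itemize}
Indeed, each of these $O(q^2)$ counts has mean at most half of the stated bound, and is a sum of indicators with a dependency graph of bounded degree. By Chebyshev's inequality it exceeds the bound with probability $O(q^2/N)$. We report failure if any bound is exceeded.

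Divide the variables with a given label into at most $6N/(qb)+1\le7K/q$ groups of size at most $b$. Each group yields a block with that label, whose vertices are the assignments to the group that satisfy the constraints inside it. Join two vertices if they lie in the same block or together violate a constraint. All degrees are at most $D+4bD\le D^2$, and we attach leaves to make them exactly $D^2$. Solutions of the resulting graph correspond to $3$-colourings of $G_0$.

Conditions (G1)--(G3) hold by construction. Condition (G4) for $a=a'$ follows from (G1) and (G2). For $a\ne a'$ it holds because each constraint creates at most $D^2$ edges and $8D^2N\le8bD^2K\le7D^3K$. \qed

\section{Proof of Lemma \ref{lemma:points}}\label{section:points}

Let $G$ be balanced. It has at most $7D^3K$ edges, and at most $14D^3K/q$ vertices with any given label. Using (G3), give each edge a \emph{type} $i\in\{1,2\}$ such that the labels of its endpoints are congruent modulo $q_i$. Put
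\[
h:=D^4,\quad J:=(2h)!,\quad \Lambda:=2^{h^2},\quad w:=D^{12},\quad T:=4^{w^3},\quad g:=T^{w+1/2},
\]
and let $L$ be a multiple of $q$ with $KT\le L\le2KT$. Every fixed power of $J\log N$ is $o(\Lambda)$, and every fixed power of $\Lambda^w$ is $o(T)$. Since $D\le(\log N)^{1/100}$, we also have $g=N^{o(1)}$. Thus $K$ and $L$ are both $N^{1+o(1)}$, and $q/L\le N^{-0.9}$.

As in the dual form of the reduction in \cite{kpr}, vertices will be represented by lines and edges by their crossing points. Among sets of block vertices of a given size, the independent ones then cover the most crossings. The difficulty is to cover the remaining crossings with $O(K)$ lines. We will arrange that almost all of them can be covered $w$ at a time, with no waste. Additional points in general position will prevent the use of any richer line.

These additional points come from \emph{arcs}, that is, finite subsets of parabolas. The points of an arc are \emph{anchors}. A line through two anchors of the same arc is a \emph{chord}, and the two anchors are its \emph{ends}. There will be short arcs and long arcs, placed independently at random, and we call their anchors and chords short or long accordingly. Objects that happen to coincide in the plane are still counted separately.

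We start with the short arcs. Let $\Gamma$ be a multiple of $q^2$ with $\sqrt b\,K\le\Gamma h\le2\sqrt b\,K$. For each residue class of $\ZZ^2$ modulo $q$, take $\Gamma/q^2$ arcs
\[
\{(X+t,\;Y+t^2):t\in[h]\},
\]
each with $(X,Y)$ uniform among the points of $[L]^2$ in that class. Averaged over the $\Gamma$ arcs, the law of $(X,Y)$ is uniform on $[L]^2$. The chord indexed by $t<t'$ is
\[
y=a+sx,\qquad\text{where } s=t+t'\text{ and } a=Y-sX-tt'.
\]
Here $3\le s\le2h$ and $|a|\le3hL$. The slope $s$ and the \emph{residue} $a \bmod q$ are not random. The intercept $a$ takes any given value with probability at most $q/L$, so
\begin{equation}\label{eq:short}
\PP(\text{a given short chord contains a given point})\le q/L.
\end{equation}
We assign chords to vertices before sampling the positions of the arcs.

\begin{claim}\label{claim:assign}
In randomized polynomial time we can assign distinct short chords $\ell_u$ to the vertices $u$ of $G$ so that the residue of $\ell_u$ is the label of $u$, adjacent vertices receive different slopes and different arcs, and no two edges of $G$ join the same pair of arcs. Moreover, for any fixed solution $I$, the expected number of $u\in I$ such that $\ell_u$ shares an end with the chord of another vertex of $I$ is $O(K/\sqrt b)$.
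\end{claim}

\begin{proof}
For fixed $t<t'$, each residue occurs on exactly $\Gamma/q$ arcs. So there are $M:=\Gamma\binom h2/q\ge D^4K/q$ chords of each residue. Take the vertices in turn. Among the chords whose residue is the label of $u$, exclude
\begin{itemize}
\item those already assigned,
\item those parallel to the chord of a neighbour of $u$, and
\item those on an arc that holds a vertex within distance two of $u$, or that is already joined by an edge to the arc of a neighbour of $u$.
\end{itemize}
These rules exclude at most $14D^3K/q$, $MD^2/(h-1)$, and $D^{O(1)}$ chords, respectively. At least $M/2$ chords remain, and we choose $\ell_u$ uniformly among them. This gives the required properties.

There are at most $\Gamma h^3$ ordered pairs of distinct chords with a common end, and each chord has the right residue for at most $7K/q$ vertices of $I$. The expectation in the claim is thus at most
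\[
\Gamma h^3(7K/q)^2(2/M)^2=O\big(K^2/(\Gamma h)\big)=O(K/\sqrt b).\qedhere
\]
\end{proof}

From now on the assignment is fixed. For an edge $e=uu'$, let $p_e$ be the common point of $\ell_u$ and $\ell_{u'}$. We call it a \emph{crossing}, and say that it \emph{depends} on the two arcs involved. An anchor depends on its own arc. At most $h^2D^2/2$ crossings depend on any one arc.

If the two chords are $y=a+sx$ and $y=a'+s'x$, then $p_e=(x,y)$ has $x=(a-a')/(s'-s)$. Consequently, if $e$ has type $i$,
\begin{equation}\label{eq:lattice}
Jx\in q_i\ZZ,\qquad Jy\in\ZZ,\qquad |Jx|,|Jy|\le\Lambda L.
\end{equation}
The divisibility by $q_i$ is what will produce many lines through $w$ crossings. On the other hand, no fixed nonvertical line is likely to contain a crossing.

\begin{claim}\label{claim:mass}
Every nonvertical line $\ell$ satisfies $\sum_e\PP(p_e\in\ell)\le\Lambda/T$.
\end{claim}

\begin{proof}
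Fix slopes $s\ne s'$ and an integer $j$ with $|j|\le6hL$. There is at most one pair of integers $(a,a')$ with $a-a'=j$ for which $y=a+sx$ and $y=a'+s'x$ cross on $\ell$. By (G4), at most $7D^3K\gcd(j,q)/q^2$ edges can have these intercepts, and each does with probability at most $(q/L)^2$. Also
\[
\sum_{|j|\le6hL}\gcd(j,q)\le\sum_{c\mid q}c\,(12hL/c+1)\le52hL.
\]
Summing over the slopes gives at most $(2h)^2\cdot7D^3K\cdot52h/L\le\Lambda/T$.
\end{proof}

Next come the long arcs. For each $i\in\{1,2\}$ we take $\Gamma':=\lceil\Lambda^3K/g\rceil$ long arcs of type $i$. To generate one, choose uniformly
\begin{itemize}
\item a prime $\beta$ between $g^2$ and $2g^2$,
\item an integer $\alpha$ between $L/(2g)$ and $L/g$ that is not divisible by $\beta$,
\item an integer $B\in[\lfloor q_i/2\rfloor]$, and
\item an integer $A$ with $|A|\le3\Lambda L$.
\end{itemize}
There are at least $3g$ choices for $\beta$, at least $L/(3g)$ for $\alpha$, and exactly $W:=6\Lambda L+1$ for $A$. In the coordinates $(\xi,\eta):=(Jx/q_i,\,Jy)$, the arc consists of the points
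\[
\xi=\alpha/\beta+t,\qquad\eta=A+B\xi+\beta t^2\qquad(t\in[g]).
\]
Its chord indexed by $t<t'$ is
\begin{equation}\label{eq:long}
\eta=A-\alpha(t+t')-\beta tt'+\big(B+\beta(t+t')\big)\xi.
\end{equation}
The total number of anchors, short and long, is at most $3\Lambda^3K$.

\begin{claim}\label{claim:long}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item In the coordinates $(x,y)$, a long chord of type $i$ has slope $j/q_i$ for an integer $0<j<q_i$. No crossing lies on two chords of the same long arc.
\item Given $\alpha$, $\beta$, and $B$, a long chord of type $i$ contains a given point satisfying \eqref{eq:lattice} with probability exactly $1/W$.
\item Given $\alpha$ and $\beta$, the second coordinate of a long anchor takes any given value with probability at most $N^{-1.01+o(1)}$.
\item The expected number of anchors on any given line is at most $3\Lambda^3/T$.
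\end{enumerate}
\end{claim}

\begin{proof}
For (a), we have $j=B+\beta(t+t')\le q_i/2+4g^3<q_i$. Two chords of the arc can meet only where $\xi\ge\alpha/\beta-g^2\ge L/(5g^3)$, whereas all crossings have $|\xi|\le\Lambda L/q_i$.

For (b), the point has integer coordinates $(\xi,\eta)$. So \eqref{eq:long} holds for exactly one integer $A$, and this integer has absolute value at most $2\Lambda L+2L+2g^4\le3\Lambda L$.

For (c), the anchor has $\xi\ge L/(4g^3)$. So $A+B\xi$ takes a given value for at most $25\Lambda g^3$ of the $W\lfloor q_i/2\rfloor$ pairs $(A,B)$.

For (d), a long anchor lies on a given nonvertical line with probability at most $1/W$. Its first coordinate determines $\alpha$ and $\beta$, so it lies on a given vertical line with probability at most $1/L$. The bound $1/L$ also holds for the short anchors on average, because a line contains at most $L$ points of a translate of $[L]^2$. Finally, $3\Lambda^3K/L\le3\Lambda^3/T$.
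\end{proof}

We now identify the accidents that could spoil the construction. An edge $e$ is \emph{bad} if $p_e=p_f$ for another edge $f$. An anchor $z$ is \emph{bad} if at least one of the following holds, and \emph{good} otherwise.
\begin{enumerate}[label=(B\arabic*)]
\item The anchor $z$ coincides with a crossing, or has the same first coordinate as another anchor.
\item There are an anchor $z'$ on another arc, and an anchor or crossing $p$ not depending on the arc of $z'$, such that $z,z',p$ are three distinct points of a nonvertical line.
\item Some short chord with end $z$ contains a crossing $p_e$, but is not assigned to an endpoint of $e$.
\item Some long chord with end $z$ contains more than $w$ crossings.
\end{enumerate}

\begin{claim}\label{claim:bad}
The expected number of bad edges and bad anchors is at most $KT^{-1/3}$.
\end{claim}

\begin{proof}
We show that each cause contributes $o(KT^{-1/3})$. Since the arcs are independent, Claims~\ref{claim:mass} and \ref{claim:long}(d) may be applied to a line determined by some of the arcs, provided that we count only points not depending on those arcs.

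For (B1), apply Claim~\ref{claim:long}(d) to the vertical line through each anchor and each crossing. This contributes $O(\Lambda^6K/T)$. Anchors on the same arc have different first coordinates. A crossing coincides with a given anchor on one of its own two arcs with probability at most $q/L$, by \eqref{eq:short} for its chord on the other arc. This contributes $O(hD^3Kq/L)$.

For (B3), fix a short chord $\ell$ and condition on its arc. The expected number of crossings on $\ell$ that do not depend on this arc is at most $\Lambda/T$. If $e=uu'$ and $\ell_u$ is another chord of the same arc, then $\ell_u$ meets $\ell$ at most once, and $\PP(p_e\in\ell)\le q/L$ by \eqref{eq:short}. So the expected number of incidences described in (B3) is at most $2\Gamma h^2\Lambda/T$. This also bounds the expected number of bad edges: if $p_e=p_f$, then $p_e$ lies on the chord of an endpoint of $f$ that is not in $e$.

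For (B4), condition on a long chord $\ell$. By Claim~\ref{claim:mass}, the probability that $\ell$ contains $w+1$ crossings, no two depending on a common arc, is at most $(\Lambda/T)^{w+1}$. If $p_e$ and $p_f$ do depend on a common arc, then $p_f$ also depends on an arc on which $p_e$ does not, by Claim~\ref{claim:assign}. No short chord is parallel to $\ell$, so \eqref{eq:short} gives $\PP(p_e,p_f\in\ell)\le\PP(p_e\in\ell)\,q/L$. A given anchor therefore satisfies (B4) with probability at most
\[
g(\Lambda/T)^{w+1}+g(\Lambda/T)h^2D^2q/L\le2\Lambda^{w+1}T^{-1/2}.
\]

It remains to treat (B2). Suppose first that $p$ depends on the arc of $z$. If $z$ is short, there are at most $D^{11}$ choices of $p$, and Claim~\ref{claim:long}(d) applies to the line $zp$. If $z$ is long, of type $i$, then $zp$ is one of $g-1$ chords. By Claim~\ref{claim:long}(a), the first coordinates of the integer points on such a chord are all congruent modulo $q_i$. So the chord contains at most $\Gamma h/(q_iL)$ short anchors in expectation. By Claim~\ref{claim:long}(c), it contains at most $N^{-0.01+o(1)}$ anchors of other long arcs in expectation. Altogether this case contributes at most $\Lambda^4K/T+N^{0.99+o(1)}$.

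In the remaining cases $z,z',p$ depend on pairwise disjoint sets of arcs, and we count the collinear triples. Suppose that none of the three is a long anchor, and condition on $p$. Then $J(z-p)$ and $J(z'-p)$ are parallel nonzero integer vectors of maximum norm at most $R:=2\Lambda L$. Sorting by the norm of the primitive direction, the number of such pairs of vectors is at most
\[
\sum_{j=1}^R8j(2R/j)^2=O(R^2\log R).
\]
Each pair is realized by at most $(\Gamma h/L^2)^2$ pairs $(z,z')$ in expectation. Summing over $p$ gives at most $\Lambda^3K/T^2$ triples.

Finally, suppose that one of the three points is a long anchor. Rename them so that $z$ is a long anchor and $z'$ is an anchor. If $z'$ is short, then, since we sum over its arc, we may take its translation $(X,Y)$ to be uniform on $[L]^2$. Condition on $p$ and on the primes $\beta$ involved, and let $Q=N^{o(1)}$ be the product of $J$ and these primes. Then
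\[
(U,U'):=Q(z-p)\qquad\text{and}\qquad(V,V'):=Q(z'-p)
\]
are independent integer vectors with entries at most $N^2$ in absolute value. The event in question requires $U,V\ne0$ and $UV'=U'V$. In particular, $v:=|V|/\gcd(U,V)$ divides $V'$.

Condition on $U$, and on all parameters of $z'$ other than $Y$ or $A$. This fixes $V$, and leaves $V'$ uniform on an arithmetic progression with at least $L$ terms and difference dividing $Q$. So $v$ divides $V'$ with probability at most $Q/v+1/L$. After that, $U'$ must take one particular value, which has probability at most $N^{-1.01+o(1)}$ by Claim~\ref{claim:long}(c).

To average $1/v$, fix $U\ne0$ and let $\tau=N^{o(1)}$ be its number of positive divisors. For each $j$, at most $2\tau$ values of $V$ give $v=j$, and each has probability at most $3g/L$. Hence
\[
\sum_{j\le N^2}\frac{\PP(v=j\mid U)}{j}\le\frac{6\tau g}{L}\sum_{j\le N^2}\frac1j=N^{-1+o(1)}.
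\]
The event thus has probability at most $N^{-2.01+o(1)}$. There are $N^{3+o(1)}$ triples, so this case contributes at most $N^{0.99+o(1)}=o(KT^{-1/3})$.
\end{proof}

Suppose now that $G$ has a solution, and fix one, $I$, independently of all random choices. Let $E_I$ be the set of edges with no endpoint in $I$. Their crossings are the ones that the long chords have to cover.

\begin{claim}\label{claim:fill}
With probability $1-o(1)$ there are a set $\cM$ of long chords, whose ends are distinct good anchors, and pairwise disjoint $w$-element sets $S_\ell\subseteq E_I$ for $\ell\in\cM$, such that $p_e\in\ell$ for all $e\in S_\ell$, and at most $K/D$ edges of $E_I$ belong to no $S_\ell$.
\end{claim}

\begin{proof}
We construct a fractional matching and apply Lemma~\ref{lemma:nibble}. Partition $E_I$ greedily into at most $D^{11}$ classes, so that the edges in a class have the same type and no two of their crossings depend on a common arc. The crossings in a class are then independent. For a class $C$ and a long chord $\ell$, regarded as a fixed line, put
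\[
\mu_C(\ell):=\sum_{e\in C}\PP(p_e\in\ell),\qquad
\sigma_{C,j}(\ell):=\sum_{S\in\binom Cj}\ \prod_{e\in S}\PP(p_e\in\ell).
\]
Each probability here is at most $q/L$ by \eqref{eq:short}. So for $j\in[w]$,
\begin{equation}\label{eq:sigma}
\big(\mu_C(\ell)-wq/L\big)\sigma_{C,j-1}(\ell)\le j\,\sigma_{C,j}(\ell)\le\mu_C(\ell)\,\sigma_{C,j-1}(\ell).
\end{equation}
By Claim~\ref{claim:mass}, $\sum_C\mu_C(\ell)\le\Lambda/T$. Put
\[
\mu_0:=\frac1{\Lambda^2T},\qquad d:=\frac{\Gamma'}{W}\binom g2,\qquad\delta:=T^{-1/3}.
\]
There are $dW$ long chords of each type, and $g\Lambda/T\le d\le g$. By Claim~\ref{claim:long}(b), a crossing lies on $d$ long chords of its own type in expectation, whatever its position.

Define a $(w+2)$-uniform hypergraph whose vertices are the elements of $E_I$ and the long anchors. Let $C$ be a class, let $\ell$ be a long chord of the same type with $\mu_C(\ell)\ge\mu_0$, and let $S$ be a set of $w$ edges of $C$ whose crossings lie on $\ell$. Then $S$ and the two ends of $\ell$ form a hyperedge, denoted $(\ell,S)$, to which we give the weight
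\[
\omega(\ell,S):=\frac1{d\,\sigma_{C,w-1}(\ell)}.
\]
By \eqref{eq:sigma}, $\sigma_{C,w-1}(\ell)\ge(\mu_0/2w)^{w-1}\ge(\Lambda^3T)^{-(w-1)}$. Every weight is therefore at most $\Lambda^{3w}T^w/g\le\delta$.

Given the long arcs, \eqref{eq:sigma} shows that the expected weight arising from $C$ and a chord $\ell$ of its type is at least $(\mu_C(\ell)-\mu_0)/(dw)$. This is also true when $\mu_C(\ell)<\mu_0$. The expected sum of $\mu_C(\ell)$ over these chords is $d|C|$, so
\begin{equation}\label{eq:total}
\EE|\omega|\ge\big(|E_I|-D^{11}W\mu_0\big)/w.
\end{equation}

We next bound the loads. We will twice use the following observation. Given that the crossings of a $w$-set $S\subseteq C$ lie on a long chord $\ell$, the expected number of $w$-sets $S'\subseteq C$ whose crossings lie on $\ell$ is at most
\begin{equation}\label{eq:same}
\sum_{j=0}^w\binom wj(\Lambda/T)^j\le3/2.
\end{equation}

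Let $e\in C$, and condition on $p_e$. Then $\EE\,\omega(e)\le1$ by the choice of the weights. Expand $\EE\,\omega(e)^2$ as a sum over pairs of potential hyperedges $(\ell,S)$ and $(\ell',S')$ containing $e$. By Claim~\ref{claim:long}(a), distinct chords of the same arc contribute nothing. Three cases remain.
\begin{itemize}
\item The chords are on different arcs and $S\cap S'=\{e\}$. The two terms are independent, so these pairs contribute at most $(\EE\,\omega(e))^2$.
\item The chords are equal as lines. Given $\ell$, the expected number of chords of the same type on other arcs that pass through $p_e$ with the slope of $\ell$ is at most $d/\lfloor q_i/2\rfloor=o(1)$. By \eqref{eq:same}, these pairs contribute at most $2\delta$.
\item The lines differ and $S\cap S'\ne\{e\}$. Then $p_f=p_e$ for all $f\in S\cap S'$. The sum of $\PP(p_f=p_e)$ over $f\in C\setminus\{e\}$ is at most $\nu:=|C|(q/L)^2\le N^{-0.7}$. Summing separately over $S\cap S'$, $S\setminus S'$, and $S'\setminus S$, we see that these pairs contribute at most $d^2(\exp(\nu)-1)\exp(2\Lambda/T)\le\delta$.
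\end{itemize}
The conditional variance of $\omega(e)$ is thus at most $3\delta$, and $\EE(\omega(e)-1)_+\le\sqrt{3\delta}$.

Let $z$ be a long anchor, and condition on the long arcs. By \eqref{eq:sigma}, $\EE\,\omega(z)\le g\Lambda/(Td)\le1$. Consider the part of this load arising from one class. By Claim~\ref{claim:long}(a), hyperedges $(\ell,S)$ and $(\ell',S')$ on different chords at $z$ can both be present only if $S\cap S'=\emptyset$, and then they are independent. By \eqref{eq:same}, this part has variance at most $2\delta$. Adding standard deviations over the classes gives $\EE(\omega(z)-1)_+\le D^{11}\sqrt{2\delta}$.

Now decrease $\omega$ to a fractional matching as in \eqref{eq:trim}, and then delete the bad edges and bad anchors from the hypergraph. Each deletion costs weight at most $1$. Call the result $\omega^*$. By \eqref{eq:total}, the bounds on the loads, and Claim~\ref{claim:bad},
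\begin{align*}
\EE\big(|E_I|/w-|\omega^*|\big)&\le D^{11}W\mu_0+(7D^3+3\Lambda^3)KD^{11}\sqrt{3\delta}+KT^{-1/3}\\
&\le K/\sqrt\Lambda.
\end{align*}
The random variable on the left is nonnegative. By Markov's inequality, $|\omega^*|\ge|E_I|/w-K/w^2$ with probability $1-o(1)$.

We check that the remaining hypergraph is linear. Its vertices correspond to distinct points, so two hyperedges sharing two vertices lie on the same line. Moreover,
\begin{equation}\label{eq:general}
\text{no three good anchors are collinear.}
\end{equation}
Indeed, their line would be nonvertical by (B1). They cannot all be on one arc, so one of them is on an arc containing neither of the others, contrary to (B2). Hence the two hyperedges come from the same chord, and by (B4) they are equal.

Since $\delta\le\exp(-2(w+2)^2)$, Lemma~\ref{lemma:nibble} gives a matching of size at least $(1-2/w)|\omega^*|$. It misses at most $(2|E_I|+K)/w\le K/D$ elements of $E_I$, as required.
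\end{proof}

We can now describe the list. The algorithm assigns the chords, samples the arcs, and runs through all choices of
\begin{itemize}
\item a set $F$ of at most $K/b^{1/4}$ block vertices,
\item a set $Z$ of anchors of even size at most $16K$, containing at most $14D^3K/w$ long anchors, and
\item a set $E'$ of at most $K/D$ edges.
\end{itemize}
For each choice, let $E_0$ consist of the edges that are not in $E'$ and have no endpoint in $F$. The algorithm outputs $(P,k,F)$, where
\[
P:=Z\cup\{p_e:e\in E_0\}\qquad\text{and}\qquad k:=|Z|/2.
\]
All coordinates are rationals with $O(\log N)$ bits. There are $2^{O(Kb^{3/4})}$ choices for $F$, at most $2^{2K\sqrt b}$ for the short anchors in $Z$, and $2^{o(K)}$ for $E'$. The number of choices for the long anchors in $Z$ is $\exp(O(D^3K\log\Lambda/w))=2^{o(K)}$. Since $K=O(N/b)$ and $b\to\infty$, the running time is $2^{o(N)}$.

To find the triple promised by the lemma, let $F$ be the set of $u\in I$ such that $\ell_u$ has a bad end or shares an end with the chord of another vertex of $I$. By Claims~\ref{claim:assign} and \ref{claim:bad} and Markov's inequality, $|F|\le K/b^{1/4}$ with probability $1-o(1)$. Take $\cM$ as in Claim~\ref{claim:fill}, and let $E'$ consist of the edges of $E_I$ that lie in no $S_\ell$. Let $Z$ be the set of ends of the chords in
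\[
\cL_0:=\{\ell_u:u\in I\setminus F\}\cup\cM.
\]
These ends are distinct and good. As $|I|\le7K$ and $|\cM|\le7D^3K/w$, this choice appears in the list, with $k=|\cL_0|$. The lines of $\cL_0$ cover $P$, which proves (i).

For (ii), give each short anchor capacity $D^2/2$ and each long anchor capacity $w/2$. Since $I$ is independent, (G1) shows that
\begin{equation}\label{eq:capacity}
|E_0|=D^2|I\setminus F|+w|\cM|,
\end{equation}
which is the total capacity of $Z$. Let $\cL$ be any cover of $P$ by at most $k$ lines. By \eqref{eq:general}, it has exactly $k$ lines, and they partition $Z$ into pairs. We claim that, for the line through a pair $z,z'$, the number of $e\in E_0$ with $p_e$ on the line is at most the capacity of the pair.
\begin{itemize}
\item If $z$ and $z'$ are on different arcs, then by (B1) and (B2) every crossing on the line depends on both arcs. By Claim~\ref{claim:assign} there is at most one such crossing, so the inequality is strict.
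\item If they are on the same long arc, the inequality follows from (B4).
\item If they are on the same short arc, it follows from (B3). Equality requires the line to be $\ell_u$ for a block vertex $u$ all of whose edges are in $E_0$.
\end{itemize}
By \eqref{eq:capacity}, equality holds for every line of $\cL$, and each $p_e$ with $e\in E_0$ is covered exactly once.

The short anchors of $Z$ are therefore paired by the chords of a set $I'$ of $|I\setminus F|$ block vertices. No two vertices of $I'$ are adjacent, since their crossing would be covered twice. No vertex of $I'$ lies in $F$ or has a neighbour in $F$, since all of its edges are in $E_0$. So $F\cup I'$ is an independent set of $|I|$ block vertices, that is, a solution.

Finally, $I'=\{u:\ell_u\in\cL\}$. Indeed, the long chords in $\cL$ have slope less than $1$. And if $\ell_{u'}$ coincided with $\ell_u$ for some $u\in I'$ and $u'\ne u$, then $u$ and $u'$ would be nonadjacent, and any edge at $u'$ would make the ends of $\ell_u$ bad by (B3). This proves (ii), and with it Lemma~\ref{lemma:points}. \qed

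\end{document}
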